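\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gF}{\mathfrak F}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\Or}{\mathcal O}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ir}{\mathrm{ir}}
\newcommand{\spec}{\operatorname{spec}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\title[The Pauli--Fierz ground state energy to fourth order]
{A short proof of the fourth order expansion of the ground state
energy of a free electron in nonrelativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Barbaroux and Vugalter
which determines the ground state energy of the spinless translation
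invariant Pauli--Fierz Hamiltonian with an error $\Or(\alpha^5)$.
Photons of energy below a multiple of $\alpha^2$ are absorbed into the
total momentum, and the lower bound then follows by completing one
square. The proof uses no ground state, no photon number bound and no
expansion of lower order.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

This note concerns the bottom $\Sigma_0$ of the spectrum of a free
spinless electron coupled to the quantized radiation field, for a fixed
ultraviolet cutoff and a small fine structure constant $\alpha$.

Since photons are massless, there is no gap above $\Sigma_0$, and the
formal perturbation series needs a justification. The term of order
$\alpha^2$ was obtained by Hainzl, Vougalter and Vugalter \cite{HVV}.
Catto and Hainzl \cite{CH} reached the same order for an electron with
spin, by completing squares in every photon sector. They remark that
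their method extends to higher orders, with a rapidly growing number of
estimates. Barbaroux, Chen, Vougalter and Vugalter \cite{BCVV1} found
the term of order $\alpha^3$ by expanding the true ground state. In
\cite[Theorem~2.1]{BCVV2} they proved that the ground state energy
$\Sigma$ of the Hydrogen atom satisfies
\begin{equation}\label{eq:binding}
 \Sigma_0-\Sigma=\tfrac14\alpha^2+e^{(1)}\alpha^3+e^{(2)}\alpha^4
 +e^{(3)}\alpha^5\log\alpha^{-1}+o(\alpha^5\log\alpha^{-1}),
\end{equation}
with explicit constants $e^{(j)}$, of which $e^{(3)}$ is nonzero.
Barbaroux and Vugalter \cite{BV} then computed $\Sigma_0$ with an error
$\Or(\alpha^5)$, and concluded that the logarithm belongs to $\Sigma$.

The proof in \cite{BV} starts from the ground state, the expansion of
\cite{BCVV1}, and a soft photon bound \cite{CF} which rests on
renormalization group estimates \cite{BCFS,Chen}. The energy is then
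minimized term by term over five coefficients and a remainder. Later,
Hasler and Siebert \cite{HS} obtained the ground state and a soft photon
bound without the renormalization group, using massive photons, the
energy inequality of Gross \cite{Gross} and compactness. They point out
that once the ground state is known to exist, expansions can be sought
by the methods of \cite{Arai,BHL}.

Here we prove the theorem of \cite{BV} without any of these results.
Call a photon \emph{soft} if its energy is below $\sigma$, and
\emph{hard} otherwise. We discard the energy and the normal ordering
constant of the soft photons, which costs $\Or(\alpha\sigma^2)$ in a
lower bound. After that, the soft photons and the total momentum enter
only through one vector of symmetric operators $M$, and our estimates
do not depend on what $M$ is. The hard photons have a gap $\sigma$,
which controls the interaction as soon as $\sigma$ is a large multiple
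of $\alpha^2$. For this choice the cost is $\Or(\alpha^5)$, as required.

Several ingredients are not new. The trial function is the
Rayleigh--Schr\"odinger vector, which appears in
\cite[Theorem~2.2]{BV}. Splitting the photons at an infrared scale is a
standard device \cite{BFS,Pizzo}, an $\alpha$-dependent infrared
regularization is used in \cite{CH}, and the estimates in
Lemma~\ref{lem:energy} are the usual ones (compare \cite{BCVV1}). That a
lower bound should be insensitive to $M$ is suggested by the diamagnetic
inequality and by \cite{Gross}, although we use neither. What we add is
the reduction to $M$ and the direct lower bound in
subsection~\ref{sec:lower}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model}\label{sec:model}

Let $\gF$ be the bosonic Fock space over $L^2(\R^3\times\{1,2\})$, with
vacuum $\Omega$. We usually write $k$ for the pair $(k,\lambda)$ of
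momentum and polarization, and include the sum over $\lambda$ in
$\int\!\dd k$. The form factor is
\[
 G(k,\lambda)=\frac{\kappa(|k|)}{2\pi|k|^{1/2}}\,\varepsilon_\lambda(k),
 \qquad
 \varepsilon_1(k)=\frac{(k_2,-k_1,0)}{\sqrt{k_1^2+k_2^2}},\qquad
 \varepsilon_2(k)=\frac{k}{|k|}\wedge\varepsilon_1(k).
\]
As in \cite{BV}, the cutoff $\kappa\not\equiv0$ is a $C^1$ function with
values in $[0,1]$, supported in $[0,\Lambda]$ and equal to $1$ on
$[0,\Lambda-1]$. Put
\[
 H_f=\int|k|\,a^*(k)a(k)\dd k,\qquad P_f=\int k\,a^*(k)a(k)\dd k,
\]
\[
 A^-(x)=\int G(k)\,\mathrm e^{ik\cdot x}a(k)\dd k,\qquad
 A^+(x)=A^-(x)^*,\qquad A(x)=A^+(x)+A^-(x).
\]
The argument $x$ is omitted when it is $0$. Vector indices are summed in
norms and scalar products, so that for instance
$\|A^-\xi\|^2=\sum_j\|A_j^-\xi\|^2$. Since $k\cdot G(k)=0$, we have
$P_f\cdot A^\pm=A^\pm\cdot P_f$.

Throughout, $g=\sqrt\alpha$ is small, and $C$ denotes constants that
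depend only on the cutoff. Normal ordering subtracts the constant
$g^2\|G\|^2$, so the Hamiltonian on $L^2(\R^3)\otimes\gF$ and its ground
state energy are
\[
 T=(i\nabla_x-gA(x))^2+H_f-g^2\|G\|^2,\qquad \Sigma_0=\inf\spec T .
\]
By translation invariance, $T$ is unitarily equivalent to the direct
integral of
\[
 T(p)=(P_f+gA-p)^2+H_f-g^2\|G\|^2,\qquad p\in\R^3 .
\]
By the Kato--Rellich theorem, each $T(p)$ is self-adjoint on the domain
of
\[
 L=H_f+P_f^2 .
\]
A core is the space $\cD$ of vectors with finitely many nonzero
$n$-photon components, each of bounded support. It is invariant under
$H_f$, $P_f$ and $A^\pm$, and all computations in the proof of
Theorem~\ref{thm:1} take place in $\cD$. Since
$p\mapsto\la\xi,T(p)\xi\ra$ is continuous for $\xi\in\cD$,
\begin{equation}\label{eq:fibers}
 \Sigma_0=\inf_{p\in\R^3}\,\inf\spec T(p).
\end{equation}

We write $\la\xi,\zeta\ra_*=\la\xi,L\zeta\ra$ and
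$\|\xi\|_*^2=\la\xi,\xi\ra_*$. \emph{Negative powers of $L$ and of field
energies are defined to be zero on the vacuum.} The vectors introduced
in \cite{BV} are
\begin{align*}
 \Phi_2&=-L^{-1}A^+\!\cdot A^+\Omega,\qquad
 \Phi_1=-L^{-1}P_f\cdot A^-\Phi_2,\qquad
 \Phi_3=-L^{-1}P_f\cdot A^+\Phi_2,\\
 \tilde\Phi_2&=-P^\perp L^{-1}\bigl(P_f\cdot A^+\Phi_1
   +P_f\cdot A^-\Phi_3+\tfrac12A^+\!\cdot A^-\Phi_2\bigr),\\
 \Phi_4&=-L^{-1}\bigl(P_f\cdot A^+\Phi_3
   +\tfrac14A^+\!\cdot A^+\Phi_2\bigr),
\end{align*}
where $P^\perp\xi=\xi-\|\Phi_2\|_*^{-2}\la\Phi_2,\xi\ra_*\Phi_2$. They
belong to $\cD$ by Lemma~\ref{lem:ir} below.

\begin{theorem}[Ground state energy of $T$ and $T(0)$;
{\cite[Theorem~2.1]{BV}}]\label{thm:1}
As $\alpha\to0$,
\[
 \Sigma_0=d^{(0)}\alpha^2+d^{(1)}\alpha^3+d^{(2)}\alpha^4+\Or(\alpha^5),
\]
and the same expansion holds for $\inf\spec T(0)$. Here
\begin{align*}
 d^{(0)}&=-\|\Phi_2\|_*^2,\\
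 d^{(1)}&=2\|A^-\Phi_2\|^2-4\|\Phi_1\|_*^2-4\|\Phi_3\|_*^2,\\
 d^{(2)}&=-\bigl(d^{(1)}/\|\Phi_2\|_*\bigr)^2
   +8\Re\la\Phi_1,A^-\!\cdot A^-\Phi_3\ra
   +8\|A^-\Phi_1\|^2+8\|A^-\Phi_3\|^2\\
 &\qquad-16\|\tilde\Phi_2\|_*^2-16\|\Phi_4\|_*^2
   +\|\Phi_2\|^2\|\Phi_2\|_*^2 .
\end{align*}
\end{theorem}

Subsection~\ref{sec:upper} contains the upper bound and
subsection~\ref{sec:lower} the lower bound. As in \cite{BV}, subtracting
\eqref{eq:binding}, which we quote and do not reprove, gives the
following consequence.

\begin{corollary}[Non analyticity for the Hydrogen atom]
The energy $\Sigma=\inf\spec(T-\alpha/|x|)$ satisfies
\begin{align*}
 \Sigma={}&(d^{(0)}-\tfrac14)\alpha^2+(d^{(1)}-e^{(1)})\alpha^3
 +(d^{(2)}-e^{(2)})\alpha^4\\
 &-e^{(3)}\alpha^5\log\alpha^{-1}+o(\alpha^5\log\alpha^{-1}).
\end{align*}
\end{corollary}

The second theorem of \cite{BV} describes the ground state of $T(0)$,
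which exists by \cite{BCFS,Chen}. It plays no role in the proof of
Theorem~\ref{thm:1}. For completeness we deduce it, with smaller errors,
in subsection~\ref{sec:state}. Let $\beta=d^{(1)}/\|\Phi_2\|_*^2$ and
\begin{equation}\label{eq:trial}
 \phi=\Omega+\alpha(1-\beta\alpha)\Phi_2+2\alpha^{3/2}(\Phi_1+\Phi_3)
 +4\alpha^2(\tilde\Phi_2+\Phi_4).
\end{equation}

\begin{theorem}[Ground state of $T(0)$]\label{thm:2}
If $T(0)\Psi=\Sigma_0\Psi$ and $\la\Omega,\Psi\ra=1$, then
\[
 \|\Psi-\phi\|=\Or(\alpha^{3/2}),\qquad
 \|\Psi-\phi\|_*=\Or(\alpha^{5/2}).
\]
\end{theorem}

The five vectors $\Phi_j$, $\tilde\Phi_2$ are mutually $*$-orthogonal
and independent of $\alpha$. Taking the $*$-projections of $\Psi-\phi$
onto them therefore gives the bounds on the coefficients and on the
remainder stated in \cite[Theorem~2.2]{BV}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Infrared and field energy bounds}\label{sec:bounds}

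We measure infrared regularity by the seminorm
\[
 \|\xi\|_\ir^2=\int|k|^{-1}\|a(k)\xi\|^2\dd k
 =\sum_{n\ge1}\int\Bigl(\sum_{i=1}^n\frac1{|k_i|}\Bigr)|\xi_n|^2
 \dd k_1\cdots\dd k_n ,
\]
and let $\cK=\{\xi\in\cD:\|\xi\|_\ir<\infty\}$.

\begin{lemma}\label{lem:ir}
The space $\cK$ is invariant under $L^{-1}A^+\!\cdot A^+$ and under the
components of $A^\pm$, $P_f$ and $L^{-1}P_f$. It also contains
$L^{-1}A^+\!\cdot A^-\Phi_2$. Hence $\Phi_1,\dots,\Phi_4$ and
$\tilde\Phi_2$ belong to $\cK$.
\end{lemma}

\begin{proof}
Call an $L^2$ function of $k_1,\dots,k_n$ regular if it has bounded
support and stays in $L^2$ when multiplied by any one of the factors
$|k_i|^{-1/2}$. Regularity is preserved by tensor products, by
symmetrization, by locally bounded multipliers, and by integrating one
variable against an $L^2$ function. Since $G$ is regular and
$|P_f|\le H_f\le L$, this settles $A^\pm$, $P_f$ and $L^{-1}P_f$.

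The function $w(k,k')=|G(k)||G(k')|/(|k|+|k'|)$ is regular, because
\[
 \int\frac{w(k,k')^2}{|k|}\dd k\dd k'
 \le C\int_0^\Lambda\!\!\int_0^\Lambda\frac{s}{(r+s)^2}\dd r\dd s
 \le C\Lambda .
\]
As $L\ge H_f$, the function $L^{-1}A^+\!\cdot A^+\xi_n$ is pointwise
bounded by a multiple of the symmetrization of $w\otimes|\xi_n|$, so it
is regular if $\xi_n$ is. In particular $|\Phi_2|\le Cw$. This gives
$|(A^-\Phi_2)(k)|\le C|G(k)|\int|G(k')|^2|k'|^{-1}\dd k'$, and therefore
$|L^{-1}A^+\!\cdot A^-\Phi_2|\le Cw$.
\end{proof}

For $\sigma\ge0$ write $\gF=\gF_h\otimes\gF_s$, where the factors are
the Fock spaces of the hard photons, $|k|\ge\sigma$, and of the soft
photons, $|k|<\sigma$. Accordingly $G=G_h+G_s$, $H_f=H_h+H_s$,
$P_f=P_h+P_s$ and $A^\pm=A_h^\pm+A_s^\pm$. Note that
$\|G_s\|^2\le\sigma^2/\pi$. Let $\Pi$ be the projection onto the states
without soft photons, which we identify with $\gF_h$, and let
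$\Pi^\perp=1-\Pi$. Then
\begin{equation}\label{eq:ir}
 \|H_f^{-1/2}\xi\|\le\|\xi\|_\ir,\qquad
 \|\Pi^\perp\xi\|\le\sigma^{1/2}\|\xi\|_\ir,\qquad
 \|A_s^-\xi\|\le\sigma^{3/2}\|\xi\|_\ir .
\end{equation}
The first two bounds compare multiplication operators. The third is the
Schwarz inequality $\|A_s^-\xi\|\le\||k|^{1/2}G_s\|\,\|\xi\|_\ir$.

We now group the soft photons with the total momentum. Define
\[
 v_h=P_h+gA_h,\qquad M=P_s+gA_s-p,\qquad
 S=(v_h+M)^2+H_h-g^2\|G_h\|^2 .
\]
Then
\begin{equation}\label{eq:drop}
 T(p)=S+H_s-g^2\|G_s\|^2\ge S-g^2\sigma^2 .
\end{equation}
All we shall use about $M$ is that its components are symmetric and act
on $\gF_s$ only. They need not commute with each other. Put
\[
 W=P_h+M,\qquad \cE(\xi)=\|H_h^{1/2}\xi\|^2+\|W\xi\|^2 .
\]

\begin{lemma}\label{lem:energy}
Let $b=\||k|^{-1/2}G\|$ and $c_0=8b^2\|G\|^2$. If $16bg\le1$, then for
all $\sigma\ge0$, $p\in\R^3$ and $\xi\in\cD$,
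\[
 \la\xi,S\xi\ra\ge\tfrac34\cE(\xi)-c_0g^4\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
Since $W\cdot A_h^\pm=A_h^\pm\cdot W$,
\[
 \la\xi,S\xi\ra=\cE(\xi)+4g\Re\la W\xi,A_h^-\xi\ra
 +2g^2\bigl(\|A_h^-\xi\|^2+\Re\la A_h^+\xi,A_h^-\xi\ra\bigr).
\]
The Schwarz inequality gives $\|A_h^-\xi\|\le b\|H_h^{1/2}\xi\|$, and
the commutation relations give
$\|A_h^+\xi\|\le\|A_h^-\xi\|+\|G\|\|\xi\|$. Hence the second term is at
least $-2bg\,\cE(\xi)\ge-\frac18\cE(\xi)$, and the third is at least
\[
 -2g^2b\|G\|\|\xi\|\,\cE(\xi)^{1/2}\ge-\tfrac18\cE(\xi)-c_0g^4\|\xi\|^2.
 \qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:1}}

Let $E=\la\phi,T(0)\phi\ra/\|\phi\|^2$, with $\phi$ as in
\eqref{eq:trial}. By \eqref{eq:fibers},
$\Sigma_0\le\inf\spec T(0)\le E$, and it is enough to prove
\begin{gather}
 E=d^{(0)}g^4+d^{(1)}g^6+d^{(2)}g^8+\Or(g^{10}),\label{eq:upper}\\
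 T(p)\ge E-Cg^{10}\quad\text{for all }p\in\R^3.\label{eq:lower}
\end{gather}

\subsection{Proof of the upper bound}\label{sec:upper}
We have $T(0)=L+gV_1+g^2V_2$, where
\[
 V_1=2P_f\cdot A,\qquad
 V_2=A^+\!\cdot A^++2A^+\!\cdot A^-+A^-\!\cdot A^- .
\]
By Lemma~\ref{lem:ir}, the Rayleigh--Schr\"odinger vectors
\[
 \psi_2=-L^{-1}V_2\Omega,\qquad \psi_3=-L^{-1}V_1\psi_2,\qquad
 \psi_4=-L^{-1}(V_1\psi_3+V_2\psi_2)
\]
lie in $\cK$. Clearly $\psi_2=\Phi_2$ and $\psi_3=2\Phi_1+2\Phi_3$, so
\begin{equation}\label{eq:d1}
 \la\Omega,V_2\psi_4\ra=-\la\psi_2,\psi_4\ra_*
 =\la\psi_2,V_1\psi_3+V_2\psi_2\ra
 =-\|\psi_3\|_*^2+2\|A^-\psi_2\|^2=d^{(1)} .
\end{equation}
The definitions give $P^\perp\psi_4=4\tilde\Phi_2+4\Phi_4$, and by
\eqref{eq:d1} the remaining component of $\psi_4$ is $-\beta\Phi_2$.
Thus
\[
 \psi_4=4\tilde\Phi_2+4\Phi_4-\beta\Phi_2,\qquad
 \phi=\Omega+g^2\psi_2+g^3\psi_3+g^4\psi_4 .
\]
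Since $V_1\Omega=0$ and $\la\Omega,V_2\psi_2\ra=d^{(0)}$, we have the
exact identity
\begin{equation}\label{eq:Tphi}
 T(0)\phi=g^4d^{(0)}\Omega+g^5(V_1\psi_4+V_2\psi_3)+g^6V_2\psi_4 .
\end{equation}
Take the scalar product with $\phi$. In both vectors the photon number
has the parity of the power of $g$, so only even powers remain. Using
\eqref{eq:d1} and
$\la V_1\psi_3+V_2\psi_2,\psi_4\ra=-\|\psi_4\|_*^2$, we get
\[
 \la\phi,T(0)\phi\ra=d^{(0)}g^4+d^{(1)}g^6
 +\bigl(\la\psi_3,V_2\psi_3\ra-\|\psi_4\|_*^2\bigr)g^8+\Or(g^{10}),
\]
where
\begin{align*}
 \la\psi_3,V_2\psi_3\ra&=8\Re\la\Phi_1,A^-\!\cdot A^-\Phi_3\ra
   +8\|A^-\Phi_1\|^2+8\|A^-\Phi_3\|^2,\\
 \|\psi_4\|_*^2&=16\|\tilde\Phi_2\|_*^2+16\|\Phi_4\|_*^2
   +\bigl(d^{(1)}/\|\Phi_2\|_*\bigr)^2 .
\end{align*}
Division by $\|\phi\|^2=1+g^4\|\Phi_2\|^2+\Or(g^6)$ proves
\eqref{eq:upper}. In particular $E<0$ for small $g$.

The coefficients in \eqref{eq:Tphi} lie in $\cK$, and
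$\|\Omega\|_\ir=0$. For the residual $\rho=(T(0)-E)\phi$ we therefore
also have
\begin{equation}\label{eq:residual}
 \|\phi\|_\ir\le Cg^2,\qquad \|\rho\|_\ir\le Cg^5,\qquad
 \la\phi,\rho\ra=0 .
\end{equation}

\subsection{Proof of the lower bound}\label{sec:lower}
Fix
\[
 \sigma=4c_0g^4 .
\]
By \eqref{eq:drop}, the bound \eqref{eq:lower} will follow from
$S-E\ge-Cg^{10}$. Write
\[
 S=T_h+2v_h\cdot M+M^2,\qquad T_h=v_h^2+H_h-g^2\|G_h\|^2 ,
\]
and let $u=\Pi\phi\in\gF_h$ be the trial function with its soft photons
removed. This explicit vector satisfies $\la\Omega,u\ra=1$ and
\begin{gather}
 \la u,v_hu\ra=0,\label{eq:u1}\\
 \|u-\Omega\|+\|H_h^{-1/2}(P_h+2gA_h)u\|\le Cg,\label{eq:u2}\\
 \|H_h^{-1/2}(T_h-E)u\|\le Cg^5,\qquad
 |\la u,(T_h-E)u\ra|\le Cg^{10}.\label{eq:u3}
\end{gather}
These facts come from reflection symmetry and from
\eqref{eq:residual}. They are checked in the Appendix.

Given $\psi\in\cD$, let $\Omega\otimes\chi$ be its component without
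hard photons, and write
\[
 \psi=u\otimes\chi+R .
\]
Then $\|\chi\|\le\|\psi\|$, and $R\in\cD$ is orthogonal to
$\Omega\otimes\gF_s$. Put $r=\cE(R)^{1/2}$ and $m=\|M\chi\|$. There are
three terms to estimate.

\smallskip
$\bullet$ \emph{The remainder.} Since $R$ contains at least one hard
photon, $\sigma\|R\|^2\le r^2$. Lemma~\ref{lem:energy}, the choice of
$\sigma$ and $E<0$ give
\[
 \la R,(S-E)R\ra\ge\tfrac12r^2 .
\]

$\bullet$ \emph{The product state.} By \eqref{eq:u1}, \eqref{eq:u3} and
$\|u\|\ge1$,
\[
 \la u\otimes\chi,(S-E)\,u\otimes\chi\ra
 =\la u,(T_h-E)u\ra\|\chi\|^2+\|u\|^2m^2\ge m^2-Cg^{10}\|\chi\|^2 .
\]

$\bullet$ \emph{The cross term.} The operator $M^2$ contributes
$\la MR,u\otimes M\chi\ra$. Here $u$ may be replaced by $u-\Omega$,
because $MR$ is also orthogonal to $\Omega\otimes\gF_s$. Substituting
$MR=WR-P_hR$ and using $P_h\Omega=0$, we obtain
\begin{align*}
 \la R,(S-E)\,u\otimes\chi\ra
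 ={}&\la R,(T_h-E)u\otimes\chi\ra
   +\sum_j\la R,(P_h+2gA_h)_j\,u\otimes M_j\chi\ra\\
 &+\sum_j\la W_jR,(u-\Omega)\otimes M_j\chi\ra .
\end{align*}
In the first two terms write $R=H_h^{-1/2}H_h^{1/2}R$. Then
\eqref{eq:u2} and \eqref{eq:u3} give
\[
 |\la R,(S-E)\,u\otimes\chi\ra|\le Cr\,(g^5\|\chi\|+gm).
\]

Adding the three estimates and completing the square in $r$, we find
\begin{align*}
 \la\psi,(S-E)\psi\ra
 &\ge\tfrac12r^2-2Cr\,(g^5\|\chi\|+gm)+m^2-Cg^{10}\|\chi\|^2\\
 &\ge(1-4C^2g^2)\,m^2-(C+4C^2)\,g^{10}\|\psi\|^2 .
\end{align*}
The first term is nonnegative for small $g$, and no constant depends on
$p$. This proves \eqref{eq:lower} and Theorem~\ref{thm:1}. \qed

\subsection{Proof of Theorem~\ref{thm:2}}\label{sec:state}
To control the norm of the ground state we do need a soft photon bound.
We derive it by a variant of the argument of Hasler and Siebert
\cite{HS}. Let $v=P_f+gA$ and
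\[
 \hat T(p)=T(p)-\Sigma_0=\hat T(0)-2p\cdot v+p^2 ,
\]
which is nonnegative by \eqref{eq:fibers}. Since $\Psi$ is in the domain
of $H_f$, the vector $\xi=a(k)\Psi$ lies in $\gF$ for almost every $k$.
With $y=-gG(k)\in\R^3$, the commutation relations give the pull-through
formula
\[
 (\hat T(-k)+|k|)\,\xi=2y\cdot v\Psi .
\]
(It holds first when tested against a countable subset of $\cD$ which is
dense in the graph norm of $L$. Self-adjointness then places $\xi$ in
the domain of $L$.) The polynomial
$t\mapsto\la\Psi+t\xi,\hat T(ty)(\Psi+t\xi)\ra$ is nonnegative on $\R$
and vanishes at $0$, so its coefficient of $t^2$ is nonnegative:
\[
 4\Re\la\xi,y\cdot v\Psi\ra\le\la\xi,\hat T(0)\xi\ra+|y|^2\|\Psi\|^2 .
\]
Moreover
$\hat T(-k)=\frac12\hat T(0)+\frac12\hat T(-2k)-|k|^2
\ge\frac12\hat T(0)-|k|^2$. The scalar product of the pull-through
formula with $\xi$ thus yields
\[
 (|k|-|k|^2)\,\|a(k)\Psi\|^2\le\tfrac12g^2|G(k)|^2\|\Psi\|^2 .
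\]
With $\sigma=4c_0g^4$ as before, it follows that
\[
 \|\Pi^\perp\Psi\|^2\le\int_{|k|<\sigma}\|a(k)\Psi\|^2\dd k
 \le Cg^6\|\Psi\|^2 .
\]

Let $Z=\Psi-\phi$. Since $Z\perp\Omega$, we have
$\|\Pi Z\|^2\le\sigma^{-1}\|Z\|_*^2$. The last display, \eqref{eq:ir}
and \eqref{eq:residual} give $\|\Pi^\perp Z\|^2\le Cg^6(1+\|Z\|^2)$.
Hence, for small $g$,
\begin{equation}\label{eq:Z}
 \|Z\|^2\le2\sigma^{-1}\|Z\|_*^2+Cg^6 .
\end{equation}
When $p=0$ and all photons are counted as hard, Lemma~\ref{lem:energy}
reads $T(0)\ge\frac34L-c_0g^4$. Together with $\Sigma_0<0$,
$\hat T(0)\Psi=0$ and \eqref{eq:lower}, this gives
\[
 \tfrac34\|Z\|_*^2-\tfrac14\sigma\|Z\|^2\le\la Z,\hat T(0)Z\ra
 =\la\phi,\hat T(0)\phi\ra=(E-\Sigma_0)\|\phi\|^2\le Cg^{10}.
\]
Inserting \eqref{eq:Z} we obtain $\|Z\|_*^2\le Cg^{10}$, and then
$\|Z\|^2\le Cg^6$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
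\appendix
\section{Estimates on the truncated trial function}

\begin{lemma}
For $\sigma=4c_0g^4$, the vector $u=\Pi\phi$ satisfies
\eqref{eq:u1}--\eqref{eq:u3}.
\end{lemma}

\begin{proof}
Let $U$ be the unitary operator on $\gF$ induced by the reflection
$f(k,\lambda)\mapsto(-1)^{\lambda+1}f(-k,\lambda)$. Since
$\varepsilon_\lambda(-k)=(-1)^\lambda\varepsilon_\lambda(k)$, this
reflection sends $G$ to $-G$. So $U$ anticommutes with $P_f$, $A^\pm$
and $v_h$, commutes with $L$, $V_1$, $V_2$ and $\Pi$, and fixes
$\Omega$. Hence $Uu=u$ and $Uv_hu=-v_hu$, which proves \eqref{eq:u1}.

All vectors below have at most six photons, each with $|k|\le\Lambda$.
On such vectors the hard and soft parts of $H_f$, $P_f$ and $A^\pm$ are
bounded uniformly in $\sigma$. From $\|u-\Omega\|\le Cg^2$ and
$\|H_h^{-1/2}\|\le\sigma^{-1/2}\le Cg^{-2}$ we get $\|v_hu\|\le Cg$ and
\begin{gather*}
 \|H_h^{-1/2}P_hu\|\le\|H_h^{1/2}u\|\le Cg^2,\\
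 \|H_h^{-1/2}A_hu\|\le\||k|^{-1/2}G\|+C\sigma^{-1/2}\|u-\Omega\|\le C .
\end{gather*}
This proves \eqref{eq:u2}.

Finally, $\Pi$ commutes with the hard operators, and
$\Pi H_s=\Pi P_s=\Pi A_s^+=0$. Applying $\Pi$ to $\rho=(T(0)-E)\phi$
therefore gives
\[
 (T_h-E)u=\Pi\rho-\delta,\qquad
 \delta=\Pi\,(2gv_h+g^2A_s^-)\cdot A_s^-\phi .
\]
By \eqref{eq:ir} and \eqref{eq:residual},
$\|A_s^-\phi\|\le C\sigma^{3/2}g^2\le Cg^8$. Hence $\|\delta\|\le Cg^9$
and, using $\|v_hu\|\le Cg$ for the second bound,
\[
 \|H_h^{-1/2}\delta\|\le Cg^7,\qquad |\la u,\delta\ra|\le Cg^{10}.
\]
Again by \eqref{eq:ir} and \eqref{eq:residual},
\[
 \|H_h^{-1/2}\Pi\rho\|\le Cg^5,\qquad
 |\la u,\Pi\rho\ra|=|\la\Pi^\perp\phi,\Pi^\perp\rho\ra|
 \le\sigma\|\phi\|_\ir\|\rho\|_\ir\le Cg^{11}.
\]
The last two displays prove \eqref{eq:u3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
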